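\documentclass[10pt,reqno,a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the tame estimates for the\\
Dirichlet-Neumann operator on nearly spherical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\textbf{Abstract.}
Baldi, Julin and La Manna proved that the Dirichlet-Neumann operator of a nearly spherical domain in $\R^n$ is an analytic function of the elevation, and that it satisfies a tame estimate in $H^s$ with a loss of one derivative, where neither the radius of analyticity nor the leading constant depends on $s$. We give a short proof of their theorem. The elliptic problem is solved only for $s$ in a fixed bounded interval, where a Neumann series suffices. All higher indices are reached on the boundary, by differentiating the rotation invariance of the operator. The argument applies both to norms defined by charts and to norms defined by spherical harmonics.

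\tableofcontents

\section{Introduction and main results}

When the motion of an irrotational fluid is written as a system on its free surface, the interior of the fluid enters only through the Dirichlet-Neumann operator. This paper is about the way that operator depends on the domain, for domains close to a ball. Its purpose is to give a short proof of the sharp result obtained in \cite{BJL2}.

Let $n \geq 2$, let $B$ be the open unit ball of $\R^n$, and let $\S = \pa B$. An elevation function $h : \S \to (-1,\infty)$ determines a domain and a parametrization of its boundary,
\[
\Omega = \{ tx : x \in \S, \ 0 \leq t < 1 + h(x) \},
\qquad
\gamma(x) = (1+h(x))x, \quad x \in \S.
\]
For a function $\psi$ on $\S$, let $\Phi \in H^1(\Omega)$ be the harmonic function with $\Phi \circ \gamma = \psi$. With $\nu$ the outer unit normal to $\pa\Omega$, the Dirichlet-Neumann operator is
\begin{equation} \label{def.G}
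G(h)\psi = \la \nabla \Phi , \nu \ra \circ \gamma .
\end{equation}

For perturbations of a flat boundary, the study of analytic dependence on the domain goes back to \cite{Calderon, CM}. Analyticity, tame estimates and paralinearization in the water wave setting are treated in \cite{CSS, AM, Lannes, BMV}, among many other works. For the sphere we refer to \cite{BG, Shao, BJL1, BJL2}; the result of \cite{BJL2} is applied to a rigidity problem for liquid drops in \cite{BLL}.

We write $H^s = H^s(\S)$. Its norm $\|\cdot\|_s$ is either the chart norm \eqref{norm.chart}, which is the one used in \cite{BJL2}, or the spectral norm \eqref{norm.spec}. The two are equivalent, but with constants depending on $s$, so a statement that is uniform in $s$ does not pass automatically from one to the other. The symbol $\chi_{s>s_0}$ in front of a term means that the term is present only if $s > s_0$.

\begin{theorem} \label{thm.G}
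Let $s_0 > (n-1)/2$. There are constants $\delta, C_0 > 0$, and an increasing family of constants $C_s$, such that the following holds for every real $s \geq 1/2$. The map $h \mapsto G(h)$ is analytic from
\[
U = \{ h \in H^{s+1} \cap H^{s_0+1} : \|h\|_{s_0+1} < \delta \},
\]
with the norm $\|\cdot\|_{s+1} + \|\cdot\|_{s_0+1}$, to $\mL(H^{s+1}, H^s)$, and for all $h \in U$, $\psi \in H^{s+1}$,
\begin{equation} \label{est.G}
\| G(h)\psi \|_s \leq C_0 \|\psi\|_{s+1}
+ \chi_{s>s_0} \, C_s (1 + \|h\|_{s+1}) \|\psi\|_{s_0+1}.
\end{equation}
\end{theorem}

The derivatives $G^{(p)}$ of $G$ with respect to $h$ obey estimates of the same kind.

\begin{theorem} \label{thm.der}
In the setting of Theorem \ref{thm.G}, for every $p \geq 1$ and all $\eta_1, \ldots, \eta_p \in H^{s+1} \cap H^{s_0+1}$,
\begin{align*}
& \| G^{(p)}(h)[\eta_1, \ldots, \eta_p] \psi \|_s
\leq C_{0,p} \|\psi\|_{s+1} \prod_{j} \|\eta_j\|_{s_0+1}
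\\ & \qquad
+ \chi_{s>s_0} \, C_{s,p} \Big( \sum_{i} \|\eta_i\|_{s+1} \prod_{j \neq i} \|\eta_j\|_{s_0+1}
+ \|h\|_{s+1} \prod_{j} \|\eta_j\|_{s_0+1} \Big) \|\psi\|_{s_0+1},
\end{align*}
where $C_{0,p}$ does not depend on $s$ and $C_{s,p}$ increases with $s$.
\end{theorem}

For chart norms, Theorem \ref{thm.G} and the cases $p = 1,2$ of Theorem \ref{thm.der} are Theorems 1.1 and 1.2 of \cite{BJL2}. They sharpen an estimate of \cite{BJL1} in which, as in the flat periodic result of \cite{BMV}, the radius depends on the high index. What is new here is the proof, which differs from that of \cite{BJL2} in these respects:
\begin{itemize}
\item no estimate in the ball is needed beyond a fixed order, so we use no non-isotropic spaces, no flattening of the boundary and no sequence of cut-off functions;

\item the standard product estimate is enough, and its version with asymmetric constants is not used;

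\item the terms of the Taylor series of the solution are never estimated one by one, and Theorem \ref{thm.der} follows from Cauchy's inequality;

\item the same argument covers any smooth atlas, as well as the spectral norms.
\end{itemize}

\emph{Strategy of the proof}.
As long as $s$ stays in the interval $[1/2, s_0+2]$, uniformity in $s$ costs nothing. We pull the problem back to $B$ and treat it as a perturbation of the Laplace equation. The change of variable, built from the harmonic extension of $h$, is taken from \cite{BJL2}. It is a spherical version of the regularizing diffeomorphisms of \cite{Lannes}, which are combined with a perturbative argument also in \cite{BMV}. Tame bounds come from the familiar device of working with a weighted sum of a low and a high norm.

For larger $s$ we write $s = \s + k$, with $\s$ in the interval above and $k$ an integer, and we stay on the sphere. Since $G$ is invariant under rotations, a rotation vector field $X$ satisfies
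\[
X G(h)\psi = G(h) X\psi + G'(h)[Xh]\psi .
\]
Thus $k$ derivatives of $G(h)\psi$ are expressed through $G$ and its derivatives at level $\s$, and no further smallness is required. This use of a chain rule that comes from invariance is not ours: we take it from the work of G\"unther and Prokert on moving boundaries \cite{GP, Prokert}; see also \cite{BG}.

The point we add is that the chain rule also yields the uniform constant $C_0$. The only term in which all $k$ derivatives fall on $\psi$ is $G(h)$ applied to a derivative of $\psi$, and its bound does not involve $k$. All the other terms have large constants, but they are of lower order in $\psi$, and interpolation moves them into the last term of \eqref{est.G}. For chart norms one must also commute $G(h)$ with smooth functions, which takes one more application of the estimates at level $\s$.

\medskip

\emph{Organization of the paper}.
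Section \ref{sec:spaces} fixes the norms and lists the classical facts that we use; proofs and references for them are in the Appendix. Section \ref{sec:higher} contains the passage from bounded $s$ to all $s$, for a general family of operators. In Section \ref{sec:DN} we check its hypotheses for the Dirichlet-Neumann operator and deduce the two theorems. No result of \cite{BJL1, BJL2} is used.

\section{Function spaces}
\label{sec:spaces}

From now on $n$ and $s_0 > (n-1)/2$ are fixed, functions are complex valued, and $\la \, , \ra$ is extended bilinearly. The letter $C$ denotes constants that depend only on $n$, $s_0$ and the family of norms chosen on $\S$. Any further dependence is shown by subscripts.

\medskip

\underline{Sobolev spaces on the sphere}.
Fix finitely many smooth diffeomorphisms $g_j$ of $\R^{n-1}$ onto open subsets of $\S$, and a smooth partition of unity $(\zeta_j)$ on $\S$ with $\operatorname{supp} \zeta_j \subset g_j(\R^{n-1})$. The chart norms and the spectral norms are, respectively,
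\begin{align}
\|f\|_s & = \sum_j \| (\zeta_j f) \circ g_j \|_{H^s(\R^{n-1})},
\qquad
\|v\|_{H^s(\R^{n-1})}^2 = \int (1+|\xi|^2)^s |\hat v(\xi)|^2 \, d\xi,
\label{norm.chart}
\\
\|f\|_s & = \| (1 - \Delta_{\S})^{s/2} f \|_{L^2(\S)}.
\label{norm.spec}
\end{align}
Both are nondecreasing in $s$, and by H\"older's inequality both satisfy
\begin{equation} \label{interp}
\|f\|_{(1-\theta) r + \theta s} \leq \|f\|_r^{1-\theta} \|f\|_s^\theta, \qquad 0 \leq \theta \leq 1.
\end{equation}

\underline{Sobolev spaces on the ball}.
Let $H^t(B)$ be the space of restrictions to $B$ of functions in $H^t(\R^n)$, with the quotient norm. We shift the index so that it matches that of the trace:
\[
V^r = H^{r+\frac12}(B), \qquad |v|_r = \|v\|_{H^{r+\frac12}(B)}.
\]
Since $s_0 + \frac12 > n/2$, the space $V^{s_0}$ embeds in $C(\overline B)$.

\begin{lemma} \label{lem.ball}
For $1/2 \leq r \leq s_0+2$ the following hold, with $C$ independent of $r$.

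$(i)$ \emph{Derivatives and trace}.
$|\nabla v|_r \leq C |v|_{r+1}$, \ $|\nabla v|_{r-1} \leq C |v|_r$, \ and $\| v|_{\S} \|_r \leq C |v|_r$.

$(ii)$ \emph{Products}.
$|vw|_r \leq C |v|_{s_0} |w|_r + \chi_{r>s_0} \, C |v|_r |w|_{s_0}$.

$(iii)$ \emph{Poisson problem}.
For $f \in V^{r-1}$ and $\psi \in H^{r+1}$ there is exactly one $u = \mathtt S(f,\psi) \in V^{r+1}$ with $\Delta u = f$ in $B$ and $u|_{\S} = \psi$. It satisfies $|u|_{r+1} \leq C (|f|_{r-1} + \|\psi\|_{r+1})$.
\end{lemma}

\underline{Rotation fields}.
These are the vector fields $x_i \pa_j - x_j \pa_i$, $i < j$, on $\S$. The flow of each of them is a group of rotations. We write $X^I$ for a product of $|I|$ rotation fields, in any order. All differential operators on $\S$ are understood to have smooth coefficients.

\begin{lemma} \label{lem.sphere}
Let $k \geq 0$ be an integer and let $0 \leq r \leq s_0+3$.

$(i)$ A differential operator $L$ of order at most $k$ is a finite sum of terms $a X^I$, with $a \in C^\infty(\S)$ and $|I| \leq k$. It satisfies $\|Lf\|_r \leq C_L \|f\|_{r+k}$.

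$(ii)$ If $R_t$ is the flow of a rotation field $X$ and $f \in H^{r+1}$, then $t \mapsto f \circ R_t$ is differentiable in $H^r$, with derivative $Xf$ at $t=0$.

$(iii)$ There is a finite family $(L_\alpha)$ of differential operators of order at most $k$, depending on $k$ but not on $r$, such that $f \in L^2(\S)$ belongs to $H^{r+k}$ if and only if all $L_\alpha f$ belong to $H^r$, and
\begin{equation} \label{norm.L}
C^{-1} \|f\|_{r+k} \leq \Big( \sum_\alpha \|L_\alpha f\|_r^2 \Big)^{1/2} \leq C \|f\|_{r+k},
\end{equation}
with $C$ independent of both $k$ and $r$.
\end{lemma}

\section{Higher regularity from rotation invariance}
\label{sec:higher}

For $s \geq 1/2$ and $0 < \rho \leq 1$, let
\[
U_s(\rho) = \{ h \in H^{s+1} \cap H^{s_0+1} : \|h\|_{s_0+1} < \rho \},
\]
an open subset of the complex space $H^{s+1} \cap H^{s_0+1}$. In this section $G(h) \in \mL(H^{3/2}, H^{1/2})$, $h \in U_{s_0}(\rho)$, is an arbitrary family of operators. We say that $G$ is \emph{$(K_0,K_1)$-tame on $U_s(\rho)$} if it restricts to a holomorphic map $U_s(\rho) \to \mL(H^{s+1}, H^s)$ and, on that set,
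\[
\|G(h)\psi\|_s \leq K_0 \|\psi\|_{s+1} + \chi_{s>s_0} \, K_1 (1 + \|h\|_{s+1}) \|\psi\|_{s_0+1}.
\]

\begin{lemma} \label{lem.Cauchy}
Let $G$ be $(K_0,K_1)$-tame on $U_s(\rho)$. Let $h \in U_s(\rho/2)$, let $\eta_1, \ldots, \eta_p \in H^{s+1} \cap H^{s_0+1}$, and let $m_i > 0$ satisfy $\|\eta_i\|_{s_0+1} \leq m_i$. Then
\begin{multline*}
\| G^{(p)}(h)[\eta_1, \ldots, \eta_p]\psi \|_s
\leq \Big( \frac{2p}{\rho} \Big)^p m_1 \cdots m_p
\Big\{ K_0 \|\psi\|_{s+1}
\\
+ \chi_{s>s_0} \, K_1 \Big( 1 + \|h\|_{s+1} + \sum_i \frac{\|\eta_i\|_{s+1}}{m_i} \Big) \|\psi\|_{s_0+1} \Big\}.
\end{multline*}
\end{lemma}

\begin{proof}
On the polydisc $|z_i| \leq \rho/(2p m_i)$, the point $h + \sum z_i \eta_i$ stays in $U_s(\rho)$, and the $H^s$ norm of $G(h + \sum z_i \eta_i)\psi$ is at most the quantity in braces. Apply Cauchy's inequality to the derivative $\pa_{z_1} \cdots \pa_{z_p}$ at $z=0$.
\end{proof}

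\begin{proposition} \label{prop.high}
Assume that the following hold for all $\s \in [s_0+1, s_0+2]$, with constants $K$, $K_a$ independent of $\s$.
\begin{itemize}
\item[\emph{(H1)}] $G$ is $(K,K)$-tame on $U_\s(\rho)$.

\item[\emph{(H2)}] $G(h \circ R)(\psi \circ R) = (G(h)\psi) \circ R$ whenever $R$ is a rotation, $h$ and $h \circ R$ lie in $U_\s(\rho)$, and $\psi \in H^{\s+1}$.

\item[\emph{(H3)}] For all $a \in C^\infty(\S)$, $h \in U_\s(\rho)$ and $\phi \in H^{\s+1}$,
\[
\| a G(h)\phi - G(h)(a\phi) \|_\s \leq K_a \big( \|\phi\|_\s + (1 + \|h\|_{\s+1}) \|\phi\|_{s_0+1} \big).
\]
\end{itemize}
Then $G$ is $(C_0, C_s)$-tame on $U_s(\rho/2)$ for every $s > s_0+2$, with $C_0$ independent of $s$ and $C_s$ increasing in $s$.
\end{proposition}

\begin{proof}
Constants in this proof may also depend on $\rho$ and on the constants in (H1), (H3). Write $s = \s + k$, with $k \geq 1$ an integer and $s_0+1 < \s \leq s_0+2$. Let $h \in U_s(\rho/2)$ and $\psi \in H^{s+1}$.

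\medskip

\emph{First step: the chain rule}.
Differentiating (H2) $p$ times in $h$ gives
\[
\big( G^{(p)}(h)[\eta_1, \ldots, \eta_p]\phi \big) \circ R
= G^{(p)}(h \circ R)[\eta_1 \circ R, \ldots, \eta_p \circ R](\phi \circ R).
\]
Suppose that $\eta_i, \phi \in H^{\s+2}$, let $R = R_t$ be the flow of a rotation field $X$, and differentiate at $t=0$. By (H1) and Lemma \ref{lem.sphere}$(ii)$, the right-hand side is differentiable in $H^\s$. We obtain, in the sense of distributions,
\begin{align*}
X \big( G^{(p)}(h)[\eta_1, \ldots, \eta_p]\phi \big)
& = G^{(p)}(h)[\eta_1, \ldots, \eta_p] X\phi
+ G^{(p+1)}(h)[Xh, \eta_1, \ldots, \eta_p]\phi
\\ & \quad
+ \sum_i G^{(p)}(h)[\eta_1, \ldots, X\eta_i, \ldots, \eta_p]\phi .
\end{align*}
Since $h, \psi \in H^{\s+k+1}$, this rule can be applied $k$ times, starting from $p=0$. Hence, for $|I| \leq k$,
\begin{equation} \label{chain}
X^I G(h)\psi = G(h) X^I \psi + \sum G^{(p)}(h)[X^{I_1}h, \ldots, X^{I_p}h] X^{I_0}\psi .
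\end{equation}
The sum has at most $C_k$ terms. In each of them $p \geq 1$, $|I_1|, \ldots, |I_p| \geq 1$ and $|I_0| + \cdots + |I_p| = |I|$; in particular $|I_0| \leq k-1$.

By (H1), every term on the right of \eqref{chain} defines a holomorphic map $U_s(\rho/2) \to \mL(H^{s+1}, H^\s)$. By Lemma \ref{lem.sphere}$(i)$, the same is true of $L_\alpha G(h)$, for the operators $L_\alpha$ in \eqref{norm.L}. These operators identify $H^s$ with a closed subspace of a finite product of copies of $H^\s$. Therefore $G : U_s(\rho/2) \to \mL(H^{s+1}, H^s)$ is holomorphic.

\medskip

\emph{Second step: the commutators}.
Define $\mu \geq 1$ and $\mR$ by
\[
\mu^{s-s_0} = 1 + \|h\|_{s+1},
\qquad
\mR = \sup_{s_0 \leq r \leq s-1} \mu^{s-r} \|\psi\|_{r+1}.
\]
Since $\|h\|_{s_0+1} \leq 1$, inequality \eqref{interp} gives
\begin{equation} \label{h.mu}
\|h\|_{r+1} \leq \mu^{r-s_0}, \qquad s_0 \leq r \leq s.
\end{equation}
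We claim that every differential operator $L$ of order at most $k$ satisfies
\begin{equation} \label{comm.L}
\| L G(h)\psi - G(h) L\psi \|_\s \leq C_{k,L} \, \mR .
\end{equation}
It is enough to take $L = aX^I$ with $|I| \leq k$. Then, with $\phi = X^I \psi$,
\[
L G(h)\psi - G(h) L\psi
= a \big( X^I G(h)\psi - G(h) X^I\psi \big) + \big( a G(h)\phi - G(h)(a\phi) \big).
\]
The first parenthesis is the sum in \eqref{chain}. Consider one of its terms, and put $j = |I_0| \leq k-1$. By \eqref{h.mu}, the functions $\eta_i = X^{I_i}h$ satisfy
\[
\|\eta_i\|_{s_0+1} \leq m_i, \qquad \|\eta_i\|_{\s+1} \leq m_i \, \mu^{\s-s_0},
\qquad \text{with } m_i = C_k \, \mu^{|I_i|}.
\]
By (H1) and Lemma \ref{lem.Cauchy}, the $H^\s$ norm of this term is at most
\[
C_k \, \mu^{k-j} \big( \|\psi\|_{\s+j+1} + \mu^{\s-s_0} \|\psi\|_{s_0+j+1} \big) \leq 2 C_k \mR,
\]
where we took $r = \s+j$ and $r = s_0+j$ in the definition of $\mR$. By (H3) and \eqref{h.mu}, the $H^\s$ norm of the second parenthesis is at most
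\[
C_{k,a} \big( \|\psi\|_s + \mu^{\s-s_0} \|\psi\|_{s_0+k+1} \big) \leq 2 C_{k,a} \mR,
\]
where we took $r = s-1$ and $r = s_0+k$. The latter is admissible because $\s \geq s_0+1$. This proves \eqref{comm.L}.

\medskip

\emph{Third step: the leading term}.
By (H1) and \eqref{h.mu}, and again with $r = s_0+k$,
\[
\| G(h) L_\alpha \psi \|_\s
\leq K \|L_\alpha \psi\|_{\s+1} + 2K \mu^{\s-s_0} \|L_\alpha \psi\|_{s_0+1}
\leq K \|L_\alpha \psi\|_{\s+1} + C_k \mR .
\]
We add \eqref{comm.L}, take the $\ell^2$ norm in $\alpha$, and use \eqref{norm.L} with $r = \s$ and with $r = \s+1$:
\begin{equation} \label{almost}
\|G(h)\psi\|_s
\leq C \Big( \sum_\alpha \|L_\alpha \psi\|_{\s+1}^2 \Big)^{1/2} + C_k \mR
\leq C \|\psi\|_{s+1} + C_k \mR .
\end{equation}
Here $C$ is independent of $k$ and $\s$, while $C_k$ is independent of $\s$. We may assume that $C_k \geq 1$ and that $C_k$ increases with $k$.

It remains to bound $\mR$. For $s_0 \leq r \leq s-1$, put $\theta = (r-s_0)/(s-s_0)$, so that $\theta/(1-\theta) \leq s - s_0$. By \eqref{interp} and Young's inequality, for $0 < \e \leq 1$,
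\[
\mu^{s-r} \|\psi\|_{r+1}
\leq \big( \mu^{s-s_0} \|\psi\|_{s_0+1} \big)^{1-\theta} \|\psi\|_{s+1}^\theta
\leq \e \|\psi\|_{s+1} + \e^{-(s-s_0)} (1 + \|h\|_{s+1}) \|\psi\|_{s_0+1}.
\]
With $\e = 1/C_k$, inequality \eqref{almost} becomes the required estimate, with $C_0 = C+1$ and $C_s = C_k^{1+s-s_0}$.
\end{proof}

\section{Analysis of the Dirichlet-Neumann operator}
\label{sec:DN}

For a small, possibly complex, $h \in H^{s_0+1}$, define in $B$
\begin{gather*}
\tilde\gamma(x) = (1 + \mathtt S(0,h)(x)) \, x, \qquad A = D\tilde\gamma, \qquad M = A^{-1} A^{-T},
\\
P = (\det A) M, \qquad b = \big( 1 + \la (M-I)x, x \ra \big)^{-1/2} Mx .
\end{gather*}
The matrix $A - I$ is linear in $h$, and Lemma \ref{lem.ball} gives
\begin{equation} \label{est.A}
|A - I|_s \leq C \|h\|_{s+1}, \qquad s_0 \leq s \leq s_0+2.
\end{equation}
We study the problem
\begin{equation} \label{pb}
\dv (P \nabla u) = f \ \text{ in } B, \qquad u|_{\S} = \psi .
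\end{equation}

\begin{lemma} \label{lem.low}
There is $\rho \in (0,1]$ such that the following hold for all $s \in [1/2, s_0+2]$ and $h \in U_s(\rho)$.

$(i)$ If $s \geq s_0$, then $P, b \in V^s$ depend holomorphically on $h$, and $|P|_s + |b|_s \leq C (1 + \|h\|_{s+1})$.

$(ii)$ For $f \in V^{s-1}$ and $\psi \in H^{s+1}$, problem \eqref{pb} has a unique solution $u \in V^{s+1}$. The operator $(f,\psi) \mapsto u$ depends holomorphically on $h$, and
\begin{equation} \label{est.u}
|u|_{s+1} \leq C ( |f|_{s-1} + \|\psi\|_{s+1} )
+ \chi_{s>s_0} \, C (1 + \|h\|_{s+1}) ( |f|_{s_0-1} + \|\psi\|_{s_0+1} ).
\end{equation}
\end{lemma}

\begin{proof}
$(i)$ For $0 < \lambda \leq 1$, give $V^s$ the equivalent norm $[v] = |v|_{s_0} + \lambda |v|_s$. By Lemma \ref{lem.ball}$(ii)$,
\[
[vw] \leq C [v] [w], \qquad [1] + [x] \leq C,
\]
with $C$ independent of $s$ and $\lambda$. On the open ball
\[
\mathcal B_\lambda = \{ h \in H^{s+1} : \|h\|_{s_0+1} + \lambda \|h\|_{s+1} < 2\rho \}
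\]
one has $[A-I] \leq C\rho$ by \eqref{est.A}. So, if $\rho$ is below a threshold independent of $s$ and $\lambda$, the Neumann series for $A^{-1}$ and the binomial series in the definition of $b$ converge in this Banach algebra, uniformly on $\mathcal B_\lambda$. Hence $P$ and $b$ are holomorphic on $\mathcal B_\lambda$, and
\begin{equation} \label{P.small}
[P - I] + [b - x] \leq C\rho ,
\end{equation}
with $C$ independent of $\rho$. A given $h \in U_s(\rho)$ lies in $\mathcal B_\lambda$ for
\begin{equation} \label{lambda}
\lambda = \rho / (1 + \|h\|_{s+1}).
\end{equation}
Once $\rho$ is fixed, dividing \eqref{P.small} by this $\lambda$ gives $(i)$.

$(ii)$ Problem \eqref{pb} is equivalent to
\[
u + Tu = \mathtt S(f,\psi), \qquad Tu = \mathtt S \big( \dv ((P-I)\nabla u), 0 \big).
\]
If $s \leq s_0$, Lemma \ref{lem.ball} gives $|Tu|_{s+1} \leq C |P-I|_{s_0} |u|_{s+1} \leq C\rho |u|_{s+1}$. If $s > s_0$ and $h \in \mathcal B_\lambda$, it gives
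\[
|Tu|_{s_0+1} + \lambda |Tu|_{s+1}
\leq C [P-I] [\nabla u]
\leq C\rho \, ( |u|_{s_0+1} + \lambda |u|_{s+1} ).
\]
Fix $\rho$ so that $C\rho \leq 1/2$ in both inequalities. Then $I + T$ is invertible on $V^{s+1}$. Its inverse is holomorphic in $h$, because $T$ is, and has norm at most $2$ for the norm used in each case. For $s \leq s_0$ this is \eqref{est.u}. For $s > s_0$ we get
\[
\lambda |u|_{s+1} \leq C ( |f|_{s_0-1} + \|\psi\|_{s_0+1} ) + C \lambda ( |f|_{s-1} + \|\psi\|_{s+1} ),
\]
and \eqref{est.u} follows with the choice \eqref{lambda}.
\end{proof}

By \eqref{est.A} and the embedding of $V^{s_0}$ in $C(\overline B)$, we may take $\rho$ so small that also $|h| \leq 1/2$ on $\S$ and the matrix $A - I$ has operator norm at most $1/2$ on $\overline B$. For $h \in U_{s_0}(\rho)$ and $\psi \in H^{3/2}$ we set
\begin{equation} \label{G.formula}
G(h)\psi = \la b, \nabla u \ra |_{\S}, \qquad \text{where $u$ solves \eqref{pb} with $f=0$.}
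\end{equation}

\begin{lemma} \label{lem.G}
For real $h$, the operators \eqref{G.formula} and \eqref{def.G} coincide. The family \eqref{G.formula} is $(C,C)$-tame on $U_s(\rho)$ for all $s \in [1/2, s_0+2]$, and it satisfies \emph{(H2)}.
\end{lemma}

\begin{proof}
Let $h$ be real. The bound on $A - I$ and the convexity of $\overline B$ show that $\tilde\gamma$ is a $C^1$ diffeomorphism of $\overline B$ onto its image. For $x \in \S$, it sends the segment $[0,x]$ injectively into the line through $0$ and $x$, hence onto the segment $[0,\gamma(x)]$. So the image is $\overline\Omega$. Changing variables in the weak form of \eqref{pb} shows that $u \circ \tilde\gamma^{-1} \in H^1(\Omega)$ is harmonic, and therefore equals $\Phi$. One has $(\nabla\Phi) \circ \tilde\gamma = A^{-T} \nabla u$, which lies in $H^1(B)$ and so has a trace. On $\S$,
\[
\nu \circ \gamma = \frac{A^{-T}x}{|A^{-T}x|}, \qquad |A^{-T}x|^2 = 1 + \la (M-I)x, x \ra .
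\]
Thus \eqref{def.G} equals $\la Mx, \nabla u \ra / |A^{-T}x| = \la b, \nabla u \ra$.

For complex $h$, Lemma \ref{lem.ball} gives
\[
\|G(h)\psi\|_s \leq C |b|_{s_0} |u|_{s+1} + \chi_{s>s_0} \, C |b|_s |u|_{s_0+1}.
\]
Lemma \ref{lem.low}, used at the indices $s$ and $s_0$, yields the tame estimate and the holomorphic dependence on $h$.

Finally, harmonic extension commutes with rotations. Replacing $h$ by $h \circ R$ therefore replaces $\tilde\gamma$, $P$, $b$ by $R^{-1} (\tilde\gamma \circ R)$, $R^{-1} (P \circ R) R$, $R^{-1} (b \circ R)$. The solution with boundary datum $\psi \circ R$ is then $u \circ R$, and (H2) follows.
\end{proof}

\begin{lemma} \label{lem.comm}
The family \eqref{G.formula} satisfies \emph{(H3)}.
\end{lemma}

\begin{proof}
Extend $a$ to a smooth function on $\overline B$. Let $u$ and $v$ solve \eqref{pb} with $f=0$ and with boundary data $\phi$ and $a\phi$, respectively. The function $w = au - v$ vanishes on $\S$, and
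\[
\dv (P \nabla w) = f := \dv (u P \nabla a) + \la \nabla a, P \nabla u \ra,
\qquad
a G(h)\phi - G(h)(a\phi) = \la b, \nabla w - u \nabla a \ra |_{\S}.
\]
Put $\Lambda = 1 + \|h\|_{\s+1}$ and $\Theta = \|\phi\|_\s + \Lambda \|\phi\|_{s_0+1}$. Estimate \eqref{est.u} with $s = s_0$ and with $s = \s - 1 \geq s_0$ gives
\[
|u|_{s_0+1} \leq C \|\phi\|_{s_0+1}, \qquad |u|_\s \leq C \Theta .
\]
By Lemma \ref{lem.low}$(i)$, the coefficients $P$ and $b$ are bounded by $C$ in $V^{s_0}$ and by $C\Lambda$ in $V^\s$. Hence, by Lemma \ref{lem.ball},
\begin{align*}
|f|_{s_0-1} & \leq C_a ( |uP|_{s_0} + |P \nabla u|_{s_0} ) \leq C_a \|\phi\|_{s_0+1},
\\
|f|_{\s-1} & \leq C_a ( |uP|_\s + |P \nabla u|_{\s-1} )
\leq C_a ( |u|_\s + \Lambda |u|_{s_0+1} ) \leq C_a \Theta .
\end{align*}
Now \eqref{est.u}, applied to $w$ with $s = s_0$ and $s = \s$, gives $|w|_{s_0+1} \leq C_a \|\phi\|_{s_0+1}$ and $|w|_{\s+1} \leq C_a \Theta$. So the field $z = \nabla w - u \nabla a$ satisfies $|z|_{s_0} \leq C_a \|\phi\|_{s_0+1}$ and $|z|_\s \leq C_a \Theta$. We conclude that
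\[
\| \la b, z \ra |_{\S} \|_\s \leq C ( |z|_\s + \Lambda |z|_{s_0} ) \leq C_a \Theta . \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm.G} and \ref{thm.der}}]
Lemmas \ref{lem.G} and \ref{lem.comm} provide (H1), (H2) and (H3). By Lemma \ref{lem.G} for $s \leq s_0+2$, and by Proposition \ref{prop.high} for $s > s_0+2$, the family $G$ is $(C_0,C_s)$-tame on $U_s(\rho/2)$ for every $s \geq 1/2$, with $C_0$ independent of $s$ and $C_s$ increasing. Take $\delta = \rho/4$. The restriction of a holomorphic map to real $h$ is analytic, so Theorem \ref{thm.G} follows.

For Theorem \ref{thm.der} we may assume that all $\eta_i \neq 0$. Apply Lemma \ref{lem.Cauchy} with $\rho/2$ in place of $\rho$ and with $m_i = \|\eta_i\|_{s_0+1}$. For $s > s_0$, the summand $1$ in that lemma is at most $\|\eta_1\|_{s+1}/m_1$, and we obtain the stated estimate.
\end{proof}

\section{Appendix}

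We first recall why the constants in Section \ref{sec:spaces} are uniform. For $t$ in a bounded interval of $[0,\infty)$, a single extension operator makes $H^t(B)$ a retract of $H^t(\R^n)$. In the same way, the chart norms make $H^t(\S)$ a retract of a finite product of copies of $H^t(\R^{n-1})$, through maps that do not depend on $t$. The spaces $H^t(\R^d)$, and the spaces $H^t(\S)$ with the spectral norms, are exact complex interpolation scales. Consequently, a linear estimate between these spaces that holds at both ends of an interval of indices holds on the whole interval with one constant.

\begin{proof}[\textbf{Proof of Lemma \ref{lem.ball}}]
For each fixed $r$, statements $(i)$ and $(iii)$ are the boundedness of derivatives, the trace theorem, and the regularity theorem for the Dirichlet Laplacian on a smooth domain. See \cite[Chapter 1, Sections 7--9, and Chapter 2, Section 5]{LM} or \cite[Chapter 4 and Section 5.1]{Taylor}. Uniformity in $r$ follows by interpolation, as just explained.

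Using the extension operator, it suffices to prove $(ii)$ on $\R^n$, with the indices $t = r + \frac12$ and $t_0 = s_0 + \frac12 > n/2$. Put $\omega(\xi) = (1+|\xi|^2)^{1/2}$. The inequality $\omega(\xi+\xi')^t \leq 2^t (\omega(\xi)^t + \omega(\xi')^t)$ and Young's convolution inequality give
\[
\|vw\|_{H^t} \leq C \big( \|\hat v\|_{L^1} \|w\|_{H^t} + \|v\|_{H^t} \|\hat w\|_{L^1} \big),
\]
and $\|\hat v\|_{L^1} \leq C \|v\|_{H^{t_0}}$ by the Cauchy-Schwarz inequality. This settles the case $t \geq t_0$. In particular, multiplication by $v$ has norm at most $C \|v\|_{H^{t_0}}$ on $H^{t_0}$. It has the same bound on $L^2$, and interpolation settles the case $t < t_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem.sphere}}]
$(i)$ Write $X_{ij} = x_i \pa_j - x_j \pa_i$. A vector field $Y$ tangent to $\S$ equals $\sum_{i,j} x_i Y_j X_{ij}$. Since $L$ is a finite sum of products of smooth functions and of at most $k$ such fields, the representation follows from Leibniz's rule. The bound on $L$ is standard for each $r$, and it is uniform by interpolation.

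$(ii)$ Rotations act on $H^r$ as a strongly continuous group, and $f \circ R_t - f = \int_0^t (Xf) \circ R_\tau \, d\tau$.

$(iii)$ For the spectral norms, recall that the fields $X_{ij}$ are skew-adjoint, that they commute with $\Delta_{\S}$, and that $\Delta_{\S} = \sum_{i<j} X_{ij}^2$. Hence
\[
\|f\|_{r+1}^2 = \|f\|_r^2 + \sum_{i<j} \|X_{ij} f\|_r^2 .
\]
Iterating $k$ times gives \eqref{norm.L} with $C=1$.

For the chart norms, put $f_j = (\zeta_j f) \circ g_j$. Expanding $(1+|\xi|^2)^k$, we find numbers $c_\beta > 0$, depending on $k$ but not on $r$, such that
\[
\|f_j\|_{H^{r+k}(\R^{n-1})}^2 = \sum_{|\beta| \leq k} \| c_\beta \pa^\beta f_j \|_{H^r(\R^{n-1})}^2 .
\]
For $\alpha = (j,\beta)$, let $L_\alpha f = (c_\beta \pa^\beta f_j) \circ g_j^{-1}$, extended by zero to $\S$. This is a differential operator of order at most $k$, and $L_\alpha f$ is supported in $\operatorname{supp} \zeta_j$, a compact set that does not depend on $k$. For distributions $w$ supported in that set, the norms $\|w\|_r$ and $\|w \circ g_j\|_{H^r(\R^{n-1})}$ are equivalent, uniformly for $0 \leq r \leq s_0+3$, because Sobolev spaces are invariant under smooth cut-offs and changes of coordinates. Summing over $\beta$, and then over the fixed finite set of indices $j$, gives \eqref{norm.L}. In both cases the identities also hold when their two sides are infinite, which gives the characterization of $H^{r+k}$.
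\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AM}
T.\ Alazard, G.\ M\'etivier,
\emph{Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves},
Comm.\ Partial Differential Equations 34 (2009), 1632--1704.

\bibitem{BJL1}
P.\ Baldi, V.\ Julin, D.A.\ La Manna,
\emph{Liquid drop with capillarity and rotating traveling waves},
Arch.\ Ration.\ Mech.\ Anal.\ 250 (2026), 4.

\bibitem{BJL2}
P.\ Baldi, V.\ Julin, D.A.\ La Manna,
\emph{On the Dirichlet-Neumann operator for nearly spherical domains},
preprint (2026), arXiv:2603.27865.

\bibitem{BLL}
P.\ Baldi, D.A.\ La Manna, G.\ La Scala,
\emph{Rigidity for capillary liquid drops of nearly circular section with constant vorticity},
preprint (2026), arXiv:2607.17844.

\bibitem{BMV}
M.\ Berti, A.\ Maspero, P.\ Ventura,
\emph{On the analyticity of the Dirichlet-Neumann operator and Stokes waves},
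Atti Accad.\ Naz.\ Lincei Cl.\ Sci.\ Fis.\ Mat.\ Natur.\ 33 (2022), 611--650.

\bibitem{BG}
K.\ Beyer, M.\ G\"unther,
\emph{On the Cauchy problem for a capillary drop. Part I: irrotational motion},
Math.\ Methods Appl.\ Sci.\ 21 (1998), 1149--1183.

\bibitem{Calderon}
A.P.\ Calder\'on,
\emph{Cauchy integrals on Lipschitz curves and related operators},
Proc.\ Nat.\ Acad.\ Sci.\ USA 74 (1977), 1324--1327.

\bibitem{CM}
R.\ Coifman, Y.\ Meyer,
\emph{Nonlinear harmonic analysis and analytic dependence},
Proc.\ Sympos.\ Pure Math.\ 43 (1985), 71--78.

\bibitem{CSS}
W.\ Craig, U.\ Schanz, C.\ Sulem,
\emph{The modulational regime of three-dimensional water waves and the Davey-Stewartson system},
Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire 14 (1997), 615--667.

\bibitem{GP}
M.\ G\"unther, G.\ Prokert,
\emph{Existence results for the quasistationary motion of a free capillary liquid drop},
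Z.\ Anal.\ Anwend.\ 16 (1997), 311--348.

\bibitem{Lannes}
D.\ Lannes,
\emph{The Water Waves Problem: Mathematical Analysis and Asymptotics},
Math.\ Surveys Monogr.\ 188, Amer.\ Math.\ Soc., 2013.

\bibitem{LM}
J.L.\ Lions, E.\ Magenes,
\emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.\ I},
Springer, 1972.

\bibitem{Prokert}
G.\ Prokert,
\emph{On evolution equations for moving domains},
Z.\ Anal.\ Anwend.\ 18 (1999), 67--95.

\bibitem{Shao}
C.\ Shao,
\emph{On the Cauchy problem of spherical capillary water waves},
Forum Math.\ 38 (2026), 727--769.

\bibitem{Taylor}
M.E.\ Taylor,
\emph{Partial Differential Equations I. Basic Theory},
Appl.\ Math.\ Sci.\ 115, Springer, 1996.

\end{thebibliography}

\end{document}
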